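\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Extinction in the Wick Heat Equation]{Extinction in the Wick Heat Equation Driven by Purely Spatial Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 60K37, 60H40, 82B44}
\keywords{Lyapunov Exponent, Skorokhod Integral, Strong Disorder, Thick Points, Wiener Chaos}

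\begin{abstract}
We determine the almost sure long-time behavior of the heat equation with a time-independent Gaussian potential and the Wick product. The noise is mollified white noise in any dimension $d$, or white noise in dimension $d\le3$. The expected total mass is conserved, but the mass itself decays at a deterministic exponential rate $\gamma>0$, for every $d$ and every coupling $\beta>0$. There is therefore no weak disorder phase. As $\beta\to0$, we show that $\gamma\sim\gamma_d\beta^{4/(4-d)}$ for $d\le3$, that $\log\gamma\sim-2\pi^2/\beta^2$ for $d=4$, and that $\log\gamma\sim-(\sqrt d+\sqrt{d-2})^2/(4\sigma^2\beta^2)$ for $d\ge5$, where $\sigma$ is the best constant in a Sobolev-type inequality.
\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq}
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\beta\,u(t,x)\diamond\dot W(x),\qquad t>0,\ x\in\R^d,
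\end{equation}
in which $\dot W$ is a Gaussian noise independent of time and $\diamond$ is the Wick product, is the basic bilinear SPDE with purely spatial noise. Lototsky and Rozovskii \cite{LR} solved a wide class of such equations in weighted Wiener chaos spaces. They emphasized that the Wick product preserves the mean dynamics, and for strictly dissipative equations they proved convergence to a stationary solution in a weighted norm. Such a norm does not show what a typical realization of the solution does.

For white noise, the solution of \eqref{eq} is square integrable at all times if $d=1$, and up to a finite time if $d=2$ \cite{Hu}. Quastel, Ram\'{\i}rez and Vir\'ag \cite{QRV} extended the planar solution to all times as the partition function of an undirected polymer. Moments have been studied in detail; see \cite{HHNT,CDOT}. In contrast, we know of no result on the almost sure behavior as $t\to\infty$. One obstacle is that the solution operators do not form a semigroup. Two neighboring models are much better understood:

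1. With the ordinary product in place of $\diamond$, the solution grows faster than exponentially \cite{GKM,Chen}. The four-dimensional case of that model is critical, and is currently being studied at logarithmically weak coupling \cite{GR,DS}.

2. With noise that is white in time, one obtains a directed polymer. Its normalized partition function decays exponentially for all $\beta>0$ when $d\le2$ \cite{CV,Lac}, and the rate is known sharply for small $\beta$ \cite{Nak,BL,BN}. When $d\ge3$ and $\beta$ is small, it converges to a positive limit; see, for example, \cite{MSZ}. This is the weak disorder phase.

The chaos expansion of \eqref{eq} suggests the second picture, with critical dimension four and weak disorder for $d\ge5$. We prove that this phase does not exist. In every dimension and for every $\beta>0$,
\[
\int_{\R^d}u(t,x)\,dx=e^{-\gamma t+o(t)}\quad\text{almost surely},\qquad 0<\gamma<\infty.
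\]
We also find the asymptotics of $\gamma$ as $\beta\to0$ in every dimension:
\[
\gamma=\begin{cases}
(\gamma_d+o(1))\,\beta^{4/(4-d)},& d\le3,\\[2pt]
\exp\big(-(2\pi^2+o(1))\,\beta^{-2}\big),& d=4,\\[2pt]
\exp\Big(-\Big(\dfrac{(\sqrt d+\sqrt{d-2})^2}{4\sigma^2}+o(1)\Big)\beta^{-2}\Big),& d\ge5.
\end{cases}
\]
Here $\gamma_d$ is the decay rate for white noise with $\beta=1$, and $\sigma$ is defined in \eqref{sigma}. The precise statement is Theorem \ref{main}.

The proof uses the fact \cite{Sham,QRV} that the total mass is a likelihood ratio. It compares the noise shifted by a Brownian occupation measure with the unshifted noise. We show that $1/\gamma$ is essentially the time after which the shift can be detected. For $d\le3$ a linear statistic detects it. For $d=4$ we use a chaos of high order, as Berger and Lacoin \cite{BL} did for directed polymers. For $d\ge5$ the shift is detected at the thick points of the path. This last mechanism is closest to the work of N.~Berger and Peres \cite{BP}, who used unusually dense pieces of the trail of a random walk to detect it in a random scenery on $\Z^d$ for every $d$. Their result is qualitative. Most of our work goes into finding the exact thresholds and proving that no other mechanism acts earlier.

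Section \ref{s2} defines the solution and states the theorem. Section \ref{s3} proves the existence of $\gamma$, gives two finite-time criteria for bounding it, and settles the case $d\le3$. Sections \ref{s4} and \ref{s5} treat $d\ge5$ and $d=4$. The Appendix contains the estimates for Brownian motion that are used throughout.

\section{Wiener Chaos Solution and Gaussian Shifts}\label{s2}

Let $W=\{W(h)\}$ be white noise on $L_2(\R^d)$, with probability $\PP$ and expectation $\E$. The inner product and norm of $L_2(\R^d)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We write $W+h$ for the family $W(\cdot)+(h,\cdot)$, and $\cE(h)=\exp(W(h)-\|h\|^2/2)$.

A \emph{mollifier} is a smooth even probability density $\rho$ supported in the unit ball. The noise in \eqref{eq} is $\dot W(x)=W(\rho(\cdot-x))$, with covariance $R=\rho*\rho$. We put $\rho_\e=\e^{-d}\rho(\cdot/\e)$, and we write $\rho=\delta_0$ for white noise.

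Let $B$ be a Brownian motion independent of $W$, with law $\bP_x$, expectation $\bE_x$, transition density $p_t$, and occupation measure $\mu_t=\int_0^t\delta_{B_s}ds$. Set
\[
\ell_t=\rho*\mu_t,\qquad v_t=R*\mu_t.
\]
Primes refer to an independent copy of $B$. The closed ball with center $x$ and radius $r$ is $D(x,r)$. For bounded $u_0$, define
\begin{equation}\label{FK}
u(t,x)=\bE_x\big[u_0(B_t)\,\cE(\beta\ell_t)\big].
\end{equation}

\begin{proposition}\label{sol}
If $\rho$ is a mollifier, then \eqref{FK} is the Wiener chaos solution of \eqref{eq}: its Cameron--Martin coefficients satisfy the propagator system of \cite{LR}. If $d\le3$, then the solutions corresponding to $\rho_\e$ converge in $L_1(\PP)$, as $\e\to0$, to the Wiener chaos solution with $\rho=\delta_0$.
\end{proposition}

\begin{proof}
We may assume $u_0\ge0$. If $h$ is a finite linear combination of Hermite functions, then
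\begin{equation}\label{ST}
\E[u(t,x)\cE(h)]=\bE_x\Big[u_0(B_t)\exp\Big(\beta\int_0^t\rho*h(B_s)\,ds\Big)\Big].
\end{equation}
The right side solves the heat equation with potential $\beta\rho*h$. Expanding in the coefficients of $h$ gives the propagator.

Let $d\le3$. Then
\begin{equation}\label{H}
H_t:=\sup_{0<s\le1}s^{3/4}\|p_s*\mu_t\|_\infty<\infty\quad\text{a.s.}
\end{equation}
This is trivial for $d=1$. For $d=2$ it follows from $\sup_x\mu_t(D(x,r))=O(r^{3/2})$ as $r\to0$ \cite{DPRZ}, and the same bound holds for $d=3$ by projection.

Let $u^{\e,n}$ be \eqref{FK} with the mollifier $\rho_\e$, restricted to $\{H_t\le n\}$. In $\E[u^{\e,n}u^{\e',n}]$ the two paths interact through the factor
\[
\exp\Big(\beta^2\int_0^t\!\!\int_0^t\rho_\e*\rho_{\e'}(B_s-B'_r)\,ds\,dr\Big).
\]
As $\e,\e'\to0$, the integral converges to the mutual intersection local time \cite{GHR}. On $\{H_t\le n\}$ the factor has bounded second moment given $B$, by Khasminskii's lemma \eqref{Kh} on short time intervals. Hence $u^{\e,n}$ converges in $L_2(\PP)$. The omitted paths contribute at most $\|u_0\|_\infty\bP_x(H_t>n)$ in $L_1(\PP)$, which proves the convergence. Letting $\e\to0$ and then $n\uparrow\infty$ gives \eqref{ST} with $\rho=\delta_0$.
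\end{proof}

For $d=2$ the white noise solution is that of \cite{QRV}. Put $I(\varphi)=\frac12\|\nabla\varphi\|^2$ and, for $d\ge5$,
\begin{equation}\label{sigma}
\sigma=\sup_{0\ne\varphi\in C_c^\infty(\R^d)}\frac{\|\rho*\varphi^2\|}{I(\varphi)}.
\end{equation}
This number is finite by the inequalities of Young and Sobolev.

\begin{theorem}\label{main}
Let $\beta>0$. Let $\rho$ be a mollifier and $d\ge1$, or let $\rho=\delta_0$ and $d\le3$. There is a number $\gamma=\gamma(\beta,\rho)\in(0,\infty)$ such that, for every continuous compactly supported $u_0\ge0$, $u_0\not\equiv0$,
\begin{equation}\label{lim}
\lim_{t\to\infty}\frac1t\log\int_{\R^d}u(t,x)\,dx=-\gamma
\end{equation}
in $L_1(\PP)$ and almost surely. (For $\rho=\delta_0$, the almost sure limit is along integer times.) Moreover, for every mollifier $\rho$:
\begin{enumerate}
\item If $d\le3$, then $\gamma(\beta,\delta_0)=\gamma_d\beta^{4/(4-d)}$ with $\gamma_d=\gamma(1,\delta_0)$, and
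\[
\lim_{\beta\to0}\beta^{-4/(4-d)}\gamma(\beta,\rho)=\gamma_d.
\]
\item If $d=4$, then $\displaystyle\lim_{\beta\to0}\beta^2\log\gamma(\beta,\rho)=-2\pi^2$.
\item If $d\ge5$, then $\displaystyle\lim_{\beta\to0}\beta^2\log\gamma(\beta,\rho)=-\frac{(\sqrt d+\sqrt{d-2})^2}{4\sigma^2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The decay is also pointwise. By \eqref{frac} below, for every $\gamma'<\gamma$ there are $\theta,C>0$ such that $\E|u(t,x)|^\theta\le C\|u_0\|_\infty^\theta e^{-\theta\gamma't}$ for all $t$, $x$ and all bounded $u_0$. If $u_0\equiv1$, then $u(t,x)\to0$ in probability although $\E u(t,x)=1$.
\end{remark}

For a probability measure $\nu$ on $\R^d$, let
\[
Z_t(\nu)=\bE_\nu\,\cE(\beta\ell_t),\qquad a(t;\nu)=-\E\log Z_t(\nu)\ge0.
\]
By time reversal, the total mass in \eqref{lim} equals $Z_t(u_0\,dx)$ when $\int u_0=1$. By the Cameron--Martin formula,
\begin{equation}\label{shift}
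\E[Z_t(\nu)F(W)]=\E\,\bE_\nu F(W+\beta\ell_t).
\end{equation}

We use Kahane's inequality \cite{Kah} in the following form. If the covariance kernel of a Gaussian field $X$ is decreased pointwise, then $\E f(\int e^{X-\E X^2/2})$ does not decrease, for $f=\log$ and for $f(z)=z^\theta$, $0<\theta<1$. Our kernel is $\beta^2(\ell_t,\ell'_t)$, and $\ell_t\ge0$. Hence $a(t;\nu)$ is nondecreasing, and $\E Z_t(\nu)^\theta$ is nonincreasing, in $t$ and in $\beta$.

The next lemma follows the use of Ehrhard's inequality in \cite{PV,GMRS}.

\begin{lemma}\label{conc}
Let $Z$ be the average of $\cE(h)$ over a probability measure on a bounded subset of $L_2(\R^d)$, and let $a=-\E\log Z$. Then $\log Z$ has the law of $f(\xi)$, where $\xi$ is standard normal and
\begin{equation}\label{conc1}
|f(x)+a|\le C(1+|x|)\sqrt{1+a}+Cx^2
\end{equation}
with an absolute constant $C$. In particular, if $b\ge1$ and $\PP(Z\ge e^{-b})\ge e^{-b}$, then $a\le Cb$.
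\end{lemma}

\begin{proof}
Let $\Phi$ be the normal distribution function, and let $f(x)$ be the quantile of $\log Z$ of order $\Phi(x)$. Since $\log Z$ is a convex function of the Gaussian coordinates, $s\mapsto\Phi^{-1}(\PP(\log Z\le s))$ is concave, by Ehrhard's inequality \cite{Ehr} and finite-dimensional approximation. Thus $f$ is convex and nondecreasing. Since $\E Z=1$, we have $f(x)\le-\log(1-\Phi(x))\le x^2+2$ for $x\ge0$.

Put $m=1+|f(0)|$. The chord of $f$ over $[0,\sqrt m]$ has slope at most $3\sqrt m$. Therefore $|f(x)-f(0)|$ is at most $3\sqrt m|x|$ for $x\le\sqrt m$, and at most $3x^2$ for $x>\sqrt m$. Integration gives $|a+f(0)|\le6\sqrt m$. Hence $m\le C(1+a)$, and \eqref{conc1} follows. The last hypothesis implies $f(2\sqrt b)\ge-b$, and then \eqref{conc1} gives $a\le Cb$.
\end{proof}

By \eqref{conc1}, the lemma extends to limits in law of such variables with bounded $a$, and $a$ converges along such limits.

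Suppose that $\nu$ and $\nu'$ have bounded compactly supported densities, each bounded below on some ball. Each measure is then dominated by a multiple of a finite sum of translates of the other. Stationarity and \eqref{conc1} give
\begin{equation}\label{init}
|a(t;\nu)-a(t;\nu')|\le C(\nu,\nu')\sqrt{1+a(t;\nu)}.
\end{equation}
We write $Z_t$ and $a(t)$ when $\nu$ is uniform on $[0,1)^d$.

\section{The Lyapunov Exponent}\label{s3}

Until Section \ref{low}, $\rho$ is a mollifier.

\subsection{Existence}
We use the coarse-grained fractional moment method of \cite{CV,Lac}. Partition $\R^d$ into a grid of congruent cubes $Q$, and put $Z_T(\nu;Q)=\bE_\nu[\cE(\beta\ell_T);B_T\in Q]$.

\begin{lemma}\label{refresh}
Let $0<\theta<1$ and $A=\sup_\nu\sum_Q\E Z_T(\nu;Q)^\theta$, where $\nu$ ranges over probability measures on a single cube. Then $\E Z_{nT}(\nu)^\theta\le A^n$ for all such $\nu$.
\end{lemma}

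\begin{proof}
Use independent copies of $W$ on the $n$ successive time intervals of length $T$. This decreases the covariance kernel, so it does not decrease the $\theta$-th moment. Let $\nu_i$ be the unnormalized distribution of $B_{iT}$ in the new model. It is independent of the noise used afterwards. Decomposing $\nu_i$ over the cubes and using the subadditivity of $z^\theta$, we get $\E\sum_Q\nu_{i+1}(Q)^\theta\le A\,\E\sum_Q\nu_i(Q)^\theta$.
\end{proof}

By Jensen's inequality,
\begin{equation}\label{min}
\E Z_T(\nu;Q)^\theta\le\min\big(\E Z_T(\nu)^\theta,\ \bP_\nu(B_T\in Q)^\theta\big).
\end{equation}

\begin{proposition}\label{exist}
Suppose that $a(t)\le C_0(t+1)$ for all $t$. There are $s_0$ and $C$, depending only on $d$ and $C_0$, such that
\begin{equation}\label{frac}
\E Z_{n(s+1)}(\nu)^\theta\le\exp\big(-n\theta\,(a(s)-C\sqrt s\log s)\big),\qquad\theta=s^{-1/2},
\end{equation}
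for $s\ge s_0$, $n\ge1$ and all $\nu$ on $[0,1)^d$. The limit $\gamma=\lim_{t\to\infty} a(t)/t$ exists, and
\begin{equation}\label{finite}
(s+1)\gamma\ge a(s)-C\sqrt s\log s,\qquad s\ge s_0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{conc1}, $\E Z_s^\theta\le Ce^{-\theta a(s)}$. Remove the noise during the first unit of time by Kahane's inequality, and bound the density of $\nu*p_1$ on each unit cube. This gives
\[
\E Z_{s+1}(\nu)^\theta\le\E Z_s(\nu*p_1)^\theta\le C\sum_{z\in\Z^d}e^{-\theta|z|^2/4}\,\E Z_s^\theta\le s^Ce^{-\theta a(s)}.
\]
Apply Lemma \ref{refresh} with unit cubes and $T=s+1$. In \eqref{min}, use the first bound for cubes within distance $s^2$ of the origin and the second for the others. The latter contribute at most $e^{-s}\le e^{-\theta a(s)}$. Thus $A\le s^Ce^{-\theta a(s)}$, which is \eqref{frac}.

Jensen's inequality now gives $a(n(s+1))\ge n(a(s)-C\sqrt s\log s)$. Since $a$ is monotone, $\liminf a(t)/t\ge(a(s)-C\sqrt s\log s)/(s+1)$ for all $s\ge s_0$. The remaining claims follow.
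\end{proof}

The hypothesis holds for every mollifier. Indeed, Jensen's inequality under the law of Brownian motion with unit drift $e_1$ gives
\[
a(t)\le\frac t2+\beta^2t\int_0^\infty\bE_0R(B_s+se_1)\,ds.
\]
Now \eqref{conc1}, \eqref{init} and the Borel--Cantelli lemma prove \eqref{lim} in $L_1(\PP)$, and almost surely along the integers.

To pass to real times, recall that $|\dot W(x)|\le C(\omega)\log(2+|x|)$ almost surely. Let $n\le t\le t'\le n+1$ with $n$ large, and let $\nu$ have compact support. Paths that leave $D(0,n^2)$ before time $n+1$ contribute at most $e^{-n^2}$ to $Z_{t'}(\nu)$. Since $\|\ell_{t'}\|\ge\|\ell_t\|$, we get $Z_{t'}(\nu)\le n^{C(\omega)}Z_t(\nu)+e^{-n^2}$. This proves \eqref{lim}.

Since $\gamma$ is nondecreasing in $\beta$, its positivity will follow from parts (1)--(3) of Theorem \ref{main}.

\subsection{Two finite-time criteria}

\begin{proposition}\label{test}
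There is $\e_0=\e_0(d)>0$ with the following property. If an event $F$ satisfies
\[
\PP(W\in F)\le\e_0,\qquad \sup_{x\in[0,\sqrt T)^d}(\PP\times\bP_x)(W+\beta\ell_T\notin F)\le\e_0,
\]
then $\gamma\ge1/T$.
\end{proposition}

\begin{proof}
For $\nu$ on this cube, the Cauchy--Schwarz inequality and \eqref{shift} give
\[
\E Z_T(\nu)^{1/2}\le\PP(W\in F)^{1/2}+\E[Z_T(\nu);W\notin F]^{1/2}\le2\sqrt{\e_0}.
\]
Use Lemma \ref{refresh} with $\theta=1/2$ and cubes of side $\sqrt T$. By \eqref{min}, $A\le1/2$ if $\e_0$ is small. Hence $a(nT;\nu)\ge n$, and \eqref{init} completes the proof.
\end{proof}

The opposite bound uses a conditional moment. Fix a grid of cubic cells of diameter at most $1$ and a level $b\in(0,\infty]$. Given a function $\ell\ge0$, call a cell \emph{thick} if the average of $\ell$ over it is at least $b$. Let $\Pi$ be the orthogonal projection onto the span of the indicators of the thick cells. Define
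\[
\Lambda(\ell,\ell')=\cE(\beta\Pi\ell')\,e^{\beta^2(\ell,\ell')},\qquad \Gamma(\ell)=\sup_x\bE'_x\Lambda(\ell,\ell'_T).
\]
Thus $\Lambda(\ell,\ell')$ is obtained by evaluating $\cE(\beta\ell')$ at $W+\beta\ell$ and taking the conditional expectation given $W\circ\Pi$. Since $\Pi$ preserves positivity,
\begin{equation}\label{sub}
\Lambda(\ell,\ell'+\ell'')\le\Lambda(\ell,\ell')\Lambda(\ell,\ell''),\qquad\ell',\ell''\ge0.
\end{equation}
If $b=\infty$, then $\Pi=0$ and $\Gamma(\ell_t)=\sup_x\bE'_x\exp\big(\beta^2\int_0^Tv_t(B'_s)ds\big)$.

\begin{proposition}\label{crit}
There are $\e_1>0$ and $C$, depending only on $d$, with the following property. Let $T\ge1$ and $M\ge2$, and suppose that
\[
(\PP\times\bP_x)(\Gamma(\ell_{T'})>M)\le\e_1\qquad\text{for all }x\text{ and all }T'\le19T.
\]
Then $a(nT;\nu)\le Cn\log M$ for all $n\ge1$, where $\nu$ is uniform on $D(0,\sqrt T)$. In particular, $\gamma\le CT^{-1}\log M$.
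\end{proposition}

\begin{proof}
Put $r=\sqrt T$ and $x_i=ire_1$. Define a law $\bQ$ on paths of duration $nT$ as follows. The positions at times $iT$ are independent and uniform on $D(x_i,r)$. They are joined by independent Brownian bridges, each conditioned to stay within distance $r$ of the linear interpolation. Then $\bQ\le C^n\bP_\nu$. Likewise, the law of at most $19$ consecutive blocks has density at most $C$ with respect to a Wiener measure. The $i$-th block stays in $D(x_i,3r)$.

Let $B$ have law $\bQ$, let $\ell=\ell_{nT}$, and set
\[
\Gamma_i=\sup_x\bE'_x\big[\Lambda(\ell,\ell'_T);\ B'_s\in D(x_i,3r)\text{ for }s\le T\big],\qquad0\le i<n.
\]
This variable depends on $W$ and $\ell$ only through their restrictions to $D(x_i,5r)$. It therefore involves only the blocks $j$ with $|i-j|\le9$. Hence $\{\Gamma_i>M\}$ has probability at most $C\e_1$, and it is independent of the family $\{\Gamma_j:|i-j|>20\}$. Take $C\e_1\le2^{-41}$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with probability at least $2^{-n}$ all the $\Gamma_i$ are at most $M$.

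Let $Z=\int\cE(\beta\ell'_{nT})\,d\bQ'$, so that $Z\le C^nZ_{nT}(\nu)$. On the event just found, \eqref{sub} and the Markov property give
\[
\E[Z(W+\beta\ell)\mid B,W\circ\Pi]=\int\Lambda(\ell,\ell'_{nT})\,d\bQ'\le(CM)^n.
\]
That event is determined by $B$ and $W\circ\Pi$. Markov's inequality and \eqref{shift}, with $\bQ$ in place of $\bP_\nu$, now yield $\E[Z;Z\le2(CM)^n]\ge2^{-n-1}$. Consequently,
\[
\PP(Z>2^{-n-2})\ge2^{-n-3}(CM)^{-n}.
\]
The last assertion of Lemma \ref{conc} completes the proof.
\end{proof}

Conditioning a second moment on one of the two paths appears in \cite{BP}. Combining a second moment with concentration is a standard way to bound the free energy of directed polymers; see \cite{CH,BL}.

\subsection{Dimensions one, two and three}\label{low}

Let $D=D(0,K\sqrt T)$ and $F=\{W(1_D)>\beta T/2\}$. If $K$ is large, then $(\ell_T,1_D)=T$ with probability close to one. Also $\|1_D\|=O(T^{d/4})=o(T)$. Proposition \ref{test} gives $\gamma(\beta,\rho)>0$.

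Next, for $T'\le19$ and every mollifier, $\int_0^1\|p_s*v_{T'}\|_\infty ds\le4H_{19}$. By \eqref{H} and \eqref{Kh}, there is $\beta_0=\beta_0(d)>0$ at which Proposition \ref{crit} applies with $T=1$, $M=2$ and $b=\infty$. So at $\beta=\beta_0$ we have $a(t)\le C_0(t+1)$, with $C_0$ independent of $\rho$.

Apply this to $\rho_\e$ and let $\e\to0$. By Proposition \ref{sol} and Lemma \ref{conc}, the functions $a(t)$ converge to the corresponding function for white noise. The estimates \eqref{conc1}, \eqref{init} and \eqref{frac} pass to the limit. This proves \eqref{lim} for $\rho=\delta_0$ and $\beta=\beta_0$, with finite $\gamma$. Moreover, \eqref{finite} gives
\begin{equation}\label{lsc}
\liminf_{\e\to0}\gamma(\beta_0,\rho_\e)\ge\gamma(\beta_0,\delta_0).
\end{equation}

For the converse, let $W'$ be an independent white noise, and let $\mathcal M$ be the Fourier multiplier $(1-\hat\rho^{\,2})^{1/2}$. Then $h\mapsto W(\rho*h)+W'(\mathcal Mh)$ is a white noise. The conditional expectation, given $W$, of its normalized exponential at $h$ is $\cE(\rho*h)$. By Jensen's inequality, $a(t)$ for $\rho*\rho_\e$ is at most $a(t)$ for $\rho_\e$. Letting $\e\to0$ and then $t\to\infty$, we get $\gamma(\beta_0,\rho)\le\gamma(\beta_0,\delta_0)$ for every mollifier. Hence $\gamma(\beta_0,\delta_0)>0$, and by \eqref{lsc}, $\gamma(\beta_0,\rho_\e)\to\gamma(\beta_0,\delta_0)$.

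Finally, Brownian scaling gives
\[
\gamma(\beta,\rho)=\e^2\gamma(\beta\e^{(d-4)/2},\rho_\e).
\]
The same scaling transfers \eqref{lim} for $\rho=\delta_0$ from $\beta_0$ to every $\beta$. Taking $\e=(\beta/\beta_0)^{2/(4-d)}$ proves Theorem \ref{main} for $d\le3$.

\section{Dimensions Five and Higher}\label{s4}

From now on $\rho$ is a fixed mollifier. The Green function $G$, the function $g$, the norm $N(q)$, and regular paths are defined in the Appendix. ``With high probability'' means with probability tending to one as $\beta\to0$. In this section,
\[
L=\log T=\lambda/\beta^2,\qquad s_*=\tfrac12(\sqrt d+\sqrt{d-2}),
\]
where $\lambda$ is fixed. Note that $s_*^2+\frac12=\sqrt d\,s_*$. We prove that, for small $\beta$,
\[
\gamma\ge1/T\ \text{ if }\sigma\sqrt\lambda>s_*,\qquad \gamma\le CL/T\ \text{ if }1<\sigma\sqrt\lambda<s_*.
\]
Together these bounds give part (3) of Theorem \ref{main}.

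\subsection{The lower bound}
Choose $\sigma'<\sigma$ with $s:=\sigma'\sqrt\lambda>s_*$. Choose $\varphi\in C_c^\infty$ with $\|\varphi\|=1$ and $\|\rho*\varphi^2\|>\sigma'I(\varphi)$. Put
\[
h=\frac{\rho*\varphi^2}{\|\rho*\varphi^2\|},\qquad h_z=h(\cdot-z),\qquad q=\rho*h,\qquad\vartheta=1-\frac1{2s^2}.
\]
Fix $\kappa$ with $\sigma'/(q,\varphi^2)<\kappa<1/I(\varphi)$. The Donsker--Varadhan lower bound \cite{DV} says that the time average of $q(B)$ over $[0,t]$ exceeds any fixed number less than $(q,\varphi^2)$ with probability at least $e^{-tI(\varphi)-o(t)}$. This holds uniformly over bounded sets of starting points. Hence, for large $L$,
\[
\inf_{x\in[0,1]^d}\bP_x\Big(\int_0^{\kappa\vartheta L}q(B_t)\,dt\ge\sigma'\vartheta L\Big)\ge T^{-\vartheta}.
\]

Apply this on successive time intervals of length $\kappa\vartheta L$, translating $q$ each time by the integer part of the current position. With high probability there are at least $cT^{1-\vartheta}/L$ successes. On a regular path $(\ell_T,h_z)\le CL$, so each lattice point accounts for a bounded number of them. We thus find $cT^{1-\vartheta}/L$ points $z\in\Z^d\cap D(0,2L\sqrt T)$ such that the $h_z$ have disjoint supports and $\beta(\ell_T,h_z)\ge s\vartheta\sqrt L$.

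Given $B$, the corresponding $W(h_z)$ are independent standard normal variables. Their maximum is $(\sqrt{2(1-\vartheta)}+o(1))\sqrt L$ in probability. Since
\[
s\vartheta+\sqrt{2(1-\vartheta)}=s+\frac1{2s}>\sqrt d,
\]
we can fix $y$ with $\sqrt d<y<s+1/(2s)$. The event
\[
F=\big\{W(h_z)>y\sqrt L\text{ for some }z\in\Z^d\cap D(0,2L\sqrt T)\big\}
\]
holds with high probability for the shifted noise. For the unshifted noise, its probability is at most $CL^dT^{(d-y^2)/2}\to0$. Proposition \ref{test} gives $\gamma\ge1/T$.

\subsection{The upper bound}
Now let $s=\sigma\sqrt\lambda\in(1,s_*)$. Since $(s_*^2+\frac12)^{-1}=1-\sqrt{1-2/d}$, we can choose $\alpha,\theta,\e\in(0,1)$ such that
\begin{equation}\label{param}
\alpha(s^2+\tfrac12)<1-4\e,\qquad(1+\theta)(1-\alpha)^2<1,\qquad(1+\theta)(d-2)>d.
\end{equation}
We verify the hypothesis of Proposition \ref{crit} with cells of side $\delta$, level $b=\delta L$, and $M=T^C$. The small number $\delta$ is chosen in Step 1, and then a large integer $k$ is chosen in Step 3. Neither depends on $\beta$. All estimates are uniform in $T'\le19T$ and in the starting point $x_0$ of $B$.

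Let $\ell=\ell_{T'}$. We identify a cell $c$ with its center, and say that a path \emph{touches} $c$ if it enters $D(c,2)$. Every thick cell is touched by $B$. Put
\[
e_c=\delta^{-d/2}1_c,\qquad Y_c=W(e_c)+\beta(\ell,e_c),\qquad V=\beta^2\rho*|\ell-\Pi\ell|.
\]
For a finite set $J$ of cells and $y\in\R^J$, put $q_y=\alpha\beta\,\rho*\sum_{c\in J}y_c^+e_c$. By \eqref{sigma},
\begin{equation}\label{Nq}
N(q_y)\le\alpha\beta\sigma|y^+|.
\end{equation}
For real $y$ and $z\ge0$ we have
\begin{equation}\label{lin}
yz-z^2/2\le\alpha y^+z+(1-\alpha)^2(y^+)^2/2.
\end{equation}
With $z_c=\beta(\ell',e_c)$, the definition of $\Lambda$ reads
\[
\log\Lambda(\ell,\ell')=\sum_{c\text{ thick}}(Y_cz_c-z_c^2/2)+\beta^2(\ell-\Pi\ell,\ell').
\]
So if $J$ contains all the thick cells touched by $B'$ up to time $t$, then
\begin{equation}\label{piece}
\Lambda(\ell,\ell'_t)\le\exp\Big(\tfrac12(1-\alpha)^2|Y_J^+|^2+\int_0^t(V+q_{Y_J})(B'_r)\,dr\Big).
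\end{equation}

\emph{Step 1: $V$ is small.} If $B$ is regular on $[0,19T]$, then $\ell+|\nabla\ell|\le CL$, and so $|\ell-\Pi\ell|\le C\delta L$ everywhere. Thus $V\le C\delta$, and $\int_{D(x,r)}V\le Cr^2$ for $r\ge1$. It follows that
\[
\|GV\|_\infty\le C\sum_{j\in\Z}\min(\delta4^j,2^{(4-d)j}).
\]
We fix $\delta$ so small that this is at most the number $\eta(d,\e)$ of Lemma A.2.

\emph{Step 2: any $k$ thick cells give a subcritical potential.} Fix $w$ with $s^2+\frac12<w<(1-4\e)/\alpha$. Let $|J|\le k$, let $n\in\R^J$ be a nonnegative unit vector, and let $\zeta=(1-\e')/(\beta\sigma)$ with small $\e'>0$. The potential $\zeta\beta\rho*\sum n_ce_c$ has $N\le1-\e'$. Let $E_J$ be the event that $B$ touches a cell of $J$ by time $T'$. Lemma A.1 and the strong Markov property give
\[
\E\bE_{x_0}[e^{\zeta\, n\cdot Y_J};E_J]\le Ce^{\zeta^2/2}\,\bP_{x_0}(E_J).
\]
Since $(\beta\sigma)^{-2}=L/s^2$, for small $\e'$ we obtain
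\[
(\PP\times\bP_{x_0})(\beta\sigma\,n\cdot Y_J>w,\ E_J)\le CT^{-((1-\e')w-1/2)/s^2}\bP_{x_0}(E_J)\le CT^{-1-c}\,\bP_{x_0}(E_J).
\]
The expected number of touched cells is $O(T)$. So the sum of $\bP_{x_0}(E_J)$ over sets $J$ of diameter at most $kL$ is at most $TL^C$. Let $n$ run through a fixed finite net on each face of the positive part of the sphere. We conclude that, with high probability, $\alpha\beta\sigma|Y_J^+|\le1-4\e$ for every set $J$ of at most $k$ thick cells with diameter at most $kL$.

Split an arbitrary set $J$ of at most $k$ thick cells into clusters, by joining cells at distance at most $L$. For $q=q_{Y_J}$, this splits $\sqrt q\,G\sqrt q$ into blocks. The diagonal blocks have norm at most $1-4\e$ by \eqref{Nq}. The others have norm $O(L^{2-d})$. Therefore, with high probability, $B$ is regular and every such $J$ satisfies
\[
Y_J\in\mathcal Y_J:=\{y\in\R^J:\ \alpha\beta\sigma\max_cy_c\le1,\ N(q_y)\le1-3\e\}.
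\]
Call this event $\mathcal G$. For $y\in\mathcal Y_J$, the potential $q_y$ is bounded by a constant independent of $\beta$.

\emph{Step 3: long chains have small total weight.} For an ordered $k$-tuple $J=(c_1,\dots,c_k)$ of distinct cells, put $g_J=\prod_{i<k}g(c_i-c_{i+1})$. Let
\[
S=\sum_{J\text{ thick}}g_J\exp\big(\tfrac12(1-\alpha)^2|Y_J^+|^2\big),
\]
where ``$J$ thick'' means that all its cells are thick. We claim that
\begin{equation}\label{chain}
\E\bE_{x_0}[S^\theta;\mathcal G]\le C/T.
\end{equation}

Fix $J$. Since $\|G1_E\|_\infty\le C|E|^{2/d}$ for every set $E$, there is $c_0=c_0(d)>0$ such that the potential $q_*=c_0\e k^{-2/d}\rho*\sum_i1_{c_i}$ has $N(q_*)\le\e$. If $J$ is thick, then
\[
\int_0^{T'}q_*(B_t)\,dt\ge c_0\e\delta^{d+1}k^{1-2/d}L\ge(d+1)L,
\]
provided that $k$ is large. We fix such a $k$, also larger than the number of cells that can be touched from within one unit ball.

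Given $B$, the vector $Y_J$ is Gaussian with identity covariance and mean $z=(\beta(\ell,e_c))_{c\in J}$. Its density is $\phi(y)e^{y\cdot z-|z|^2/2}$, where $\phi$ is the standard normal density on $\R^k$. By \eqref{lin},
\begin{align*}
&\E\bE_{x_0}\big[e^{\theta(1-\alpha)^2|Y_J^+|^2/2};\ J\text{ thick},\ Y_J\in\mathcal Y_J\big]\\
&\quad\le T^{-d-1}\int_{\mathcal Y_J}\phi(y)e^{(1+\theta)(1-\alpha)^2|y|^2/2}\,
\bE_{x_0}\big[e^{\int_0^\infty(q_y+q_*)(B_t)dt};\ B\text{ touches all }c_i\big]dy\\
&\quad\le CT^{-d-1}\sum_\pi g_{\pi J}.
\end{align*}
Here $\pi$ runs over the orders in which the cells can first be touched. We used Lemma A.2 at the successive hitting times, and the second condition in \eqref{param} for the integral.

On $\mathcal G$ every thick cell lies in $D(x_0,T)$. By H\"older's inequality and the third condition in \eqref{param},
\[
\sum_{J:\,c_1\in D(x_0,T)}g_J^\theta\, g_{\pi J}\le CT^d\Big(\sum_{x\in\delta\Z^d}g(x)^{1+\theta}\Big)^{k-1}\le CT^d.
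\]
Since $z^\theta$ is subadditive, \eqref{chain} follows.

\emph{Step 4: conclusion.} Work on $\mathcal G$. Let $\tau$ be the first time at which $B'$ has touched at least $k$ distinct thick cells. Sum over the first $k$ of them, listed in order with ties broken by a fixed rule. By \eqref{piece} and Lemma A.2,
\[
\sup_x\bE'_x[\Lambda(\ell,\ell'_\tau);\tau<\infty]\le CS.
\]
By \eqref{chain}, this is at most $1/2$ with high probability.

There are $O(T)$ thick cells, and $(Y_c^+)^2=O(L)$ for each of them. Summing \eqref{piece} over the sets of fewer than $k$ thick cells, and using Lemma A.2 again, gives
\[
\sup_{x,t}\bE'_x[\Lambda(\ell,\ell'_t);t<\tau]\le T^C.
\]
Cut $B'$ at the successive iterates of $\tau$. They do not accumulate, because each piece has diameter at least $1$. By \eqref{sub} and the strong Markov property, $\Gamma(\ell)\le\sum_{j\ge0}2^{-j}T^C$ with high probability. Proposition \ref{crit} gives $\gamma\le CL/T$. Part (3) of Theorem \ref{main} is proved.

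\section{Dimension Four}\label{s5}

Here $G(x)=1/(2\pi^2|x|^2)$.

\subsection{The lower bound}
Fix $\lambda>2\pi^2$ and a small $\eta>0$. Let $k$ be a large even integer, to be chosen depending on $\lambda$ and $\eta$. Let $C_1$ be an absolute constant such that Brownian motion stays within distance $1$ of its starting point for a time $m\ge1$ with probability at least $e^{-C_1m}$. Put
\[
L=\frac\lambda{\beta^2},\quad r=e^{L/2},\quad r_1=rL^{3k+3},\quad m=\lfloor\eta L\rfloor,\quad T=\lceil e^{2C_1m}\rceil\,mr_1^2.
\]
Then $\log T=(1+2C_1\eta+o(1))L$. We construct a test at time $T$. Proposition \ref{test}, followed by $\eta\downarrow0$ and $\lambda\downarrow2\pi^2$, will then give
\begin{equation}\label{4low}
\liminf_{\beta\to0}\beta^2\log\gamma\ge-2\pi^2.
\end{equation}

\emph{Step 1: the statistic.} Let $K=G1_{D(0,r)}$ and $f(x_0,\dots,x_k)=\prod_{i=1}^kK(x_i-x_{i-1})$. For a cube $A$, define
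\begin{align*}
X(A)&=\int_{x_0\in A}f(x)\,\dot W(x_0)\diamond\dots\diamond\dot W(x_k)\,dx,\\
\cK_A(v)&=\int_{x_0\in A}f(x)\,v(x_0)\cdots v(x_k)\,dx.
\end{align*}
Write $\cK=\cK_{\R^4}$. Let $\tilde f$ be the convolution of $f$ with $R$ in every variable. By Wick's formula and positivity,
\begin{equation}\label{w}
\E X(A)^2\le w|A|,\qquad w=\sum_\pi\int f(x)\tilde f(x_{\pi(0)},\dots,x_{\pi(k)})\Big|_{x_0=0}dx_1\cdots dx_k,
\end{equation}
where $\pi$ runs over the permutations of $\{0,\dots,k\}$.

Let $\tau=r^2L$ and $\kappa=\tau^{-1}\bE_0\cK(v_\tau)$. We claim that, for small $\beta$,
\begin{equation}\label{kappa}
\kappa\ge w/3,\qquad\kappa\ge(1-o(1))\big(L/(2\pi^2)\big)^k.
\end{equation}
Indeed, $\cK(v_\tau)$ is the integral of $\tilde f(B_{s_0},\dots,B_{s_k})$ over $[0,\tau]^{k+1}$. Order the times, restrict the first to $[0,\tau/2]$, and restrict each gap to $[0,\tau/(2k)]$. Since $\int_0^{\tau/(2k)}p_s\,ds\ge(1-o(1))K$, the first inequality follows.

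For the second, the operator $\varphi\mapsto K*(v_\tau\varphi)$ is self-adjoint on $L_2(v_\tau dx)$, and $k$ is even. By the spectral theorem, $\cK(v_\tau)/\tau\ge((v_\tau,K*v_\tau)/\tau)^k$. It remains to use Jensen's inequality and
\begin{align*}
\tau^{-1}\bE_0(v_\tau,K*v_\tau)&=2\int_0^\tau(1-s/\tau)(R*R*K,p_s)\,ds\\
&=2\int_{1\le|x|\le r}G^2\,dx+O(1)=\frac L{2\pi^2}+O(1).
\end{align*}

\emph{Step 2: the unshifted noise.} Let $A_z$ be the cube of side $8r_1$ centered at $z\in r_1\Z^4\cap D(0,m\sqrt T)$. There are at most $e^{5C_1m}$ such cubes. Divide each of them into equal subcubes $Q$ of side between $3kr$ and $4kr$. The variables $X(Q)$ in one cube fall into $16$ families, each consisting of independent variables.

For independent centered variables and $m\ge2$, the Rosenthal--Pinelis inequality \cite{Pin} states that
\[
\Big\|\sum X_i\Big\|_{L_m}\le C\sqrt m\Big(\sum\|X_i\|_{L_2}^2\Big)^{1/2}+Cm\Big(\sum\|X_i\|_{L_m}^m\Big)^{1/m}
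\]
with an absolute constant $C$. By hypercontractivity, $\|X(Q)\|_{L_m}\le m^{(k+1)/2}\|X(Q)\|_{L_2}$. The number of subcubes is polynomial in $L$. By \eqref{w} and the choice of $r_1$, the second term is $o(\sqrt{mw}\,r_1^2)$. Thus $\|X(A_z)\|_{L_m}\le C\sqrt{mw}\,r_1^2$ for small $\beta$, with absolute $C$. By Markov's inequality, there is an absolute constant $C_2$ such that the event
\[
F=\{\max_z|X(A_z)|>y\},\qquad y=C_2\sqrt{mw}\,r_1^2,
\]
has probability tending to zero.

\emph{Step 3: the mean after the shift.} Divide $[0,T]$ into intervals of length $mr_1^2$. With high probability, during one of them the path stays within distance $r_1$ of its position at the start of that interval. The $2$-neighborhood of this piece then lies in a cube $A=A_z$, which we choose as a function of $B$. By positivity, $\cK_A(v_T)$ is at least the sum of the values of $\cK$ on the $n=\lfloor mr_1^2/\tau\rfloor$ successive blocks of duration $\tau$ in the interval.

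For a fixed interval, these values are independent copies of $Y=\cK(v_\tau)$. We have $\bE_0Y=\kappa\tau\ge\tau$ and $Y\le\tau\|Gv_\tau\|_\infty^k$. Lemma A.3 and the trivial bound $\|Gv_\tau\|_\infty\le C\tau$ give $\bE_0Y^2\le C\tau^2L^{4k}$. Since $Y\ge0$, the sum is less than half of its mean with probability at most
\[
\exp\big(-n(\bE_0Y)^2/(8\bE_0Y^2)\big)\le e^{-L^2}.
\]
We may therefore take a union bound over all the intervals. With high probability,
\[
M:=\beta^{k+1}\cK_A(v_T)\ge\tfrac14\beta^{k+1}\kappa\,mr_1^2.
\]
By \eqref{kappa}, this implies $M\ge r_1^2$ and
\[
M/y\ge c\,\beta^{k+1}\sqrt{\kappa m}\ge(c-o(1))\sqrt{\eta\lambda}\,\big(\lambda/(2\pi^2)\big)^{k/2},
\]
where $c>0$ is absolute. We fix $k$ so large that $M\ge4y$.

\emph{Step 4: the cross terms.} The shift $W\mapsto W+\beta\ell_T$ replaces $\dot W$ by $\dot W+\beta v_T$. It changes $X(A)$ into $X(A)+M+\sum_Q\Delta_Q$. Here $\Delta_Q$ collects the terms of the shifted $X(Q)$ that contain both $\dot W$ and $v_T$. Given $B$, the $\Delta_Q$ are centered and fall into $16$ independent families. Constants may now depend on $k$.

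Suppose that $B$ is regular, so that $\|Gv_T\|_\infty\le CL^2$. In each term of $\Delta_Q$, bound $K$ by $G$ and integrate out the variables carrying $v_T$, using \eqref{3G} for the interior ones. The remaining kernel is at most $CL^{2k}$ times a chain of Green functions, with all variables in a ball of radius $Cr$. Convolution with $R$ in every variable turns a chain of $G$'s into at most $C$ times a chain of $g$'s. Since $\int_{D(0,Cr)}Gg\le CL$, we obtain $\E\Delta_Q^2\le Cr^4L^{5k}$.

Next, $\Delta_Q=0$ unless the path comes within distance $kr+2$ of $Q$. In that case a regular path spends time at least $cr^2/L^2$ within distance $Cr$ of $Q$. The total time spent within distance $Cr$ of $A$ is at most $Cr_1^2L$. So at most $C(r_1/r)^2L^3$ subcubes contribute, and
\[
\E\Big(\sum_Q\Delta_Q\Big)^2\le Cr_1^2r^2L^{5k+3}=o(r_1^4).
\]
With high probability, the shifted value of $X(A)$ is therefore at least $\frac34M-y>y$. Thus $F$ is the required test, and \eqref{4low} is proved.

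\subsection{The upper bound}
The main step is a spectral estimate for the Brownian trace.

\begin{theorem}\label{spec}
Let $d=4$ and $\e>0$. With probability tending to one as $T\to\infty$,
\[
N(v_T)\le(1+\e)\frac{\log T}{2\pi^2}.
\]
\end{theorem}

This implies the remaining half of part (2) of Theorem \ref{main}. Indeed, let $\log T=\lambda/\beta^2$ with $\lambda<2\pi^2$. Then $N(\beta^2v_{19T})$ is bounded away from $1$ with high probability. By Lemma A.1, Proposition \ref{crit} applies with $b=\infty$ and $M=T^3$. Hence $\gamma\le CT^{-1}\log T$, and $\limsup_{\beta\to0}\beta^2\log\gamma\le-2\pi^2$.

The idea of the proof is as follows. On a function that varies on the time scale $t$, the typical parts of the path contribute $(\log t)/(2\pi^2)$. The thickest parts contribute at most $\log(T/t)/(2\pi^2)$. The second bound rests on the sharp Sobolev inequality in $\R^4$ \cite{Tal},
\begin{equation}\label{Sob}
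\|\varphi^2\|\le\sigma_0I(\varphi),\qquad\sigma_0^2=\frac3{8\pi^2},
\end{equation}
and on the fact that $2\pi^2\sigma_0^2<1$. Note that \eqref{Sob} gives $N(q)\le\sigma_0\|q\|$.

\begin{proof}[Proof of Theorem \ref{spec}]
By monotonicity we may assume that $T$ is a power of $2$. Put $L=\log T$ and $v=v_T$. Deterministic bounds below are for regular paths.

Choose a smooth radial $\psi\ge0$ supported in the unit ball, and let $\psi_u=u^{-2}\psi(\cdot/\sqrt u)$. By scaling, we can normalize $\psi$ so that $G=\int_0^\infty\psi_u*\psi_u\,du$. In polar coordinates, this says that $\int_0^\infty(\psi*\psi)(r)\,r\,dr=1/(4\pi^2)$. Hence
\begin{equation}\label{const}
(\psi_u*\psi_u,G)=\frac1{4\pi^2u}.
\end{equation}
Let $\Xi=[0,T]\times D(0,2)$ with the measure $ds\,R(z)dz$, and let $X(s,z)=B_s+z$. The image of this measure under $X$ is $v\,dx$. Define $S:L_2(\Xi)\to L_2((0,\infty)\times\R^4)$ by
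\[
Sf(u,y)=\int_\Xi\psi_u(X-y)f.
\]
Then $S^*S$ has kernel $G(X-X')$, so $N(v)=\|S\|^2$. For $\Omega\subset(0,\infty)\times\R^4$, Schur's test gives
\begin{equation}\label{Schur}
\|1_\Omega S\|^2\le C\int_0^\infty u^{-2}\sup_{y:(u,y)\in\Omega}v(D(y,\sqrt u))\,du.
\end{equation}
In particular, the ranges $u\le1/L$ and $u\ge T$ contribute $O(1)$.

Fix an integer $n\ge1/\e$, where we may assume $\e<1/4$. Let $A\in[L^{20},4L^{20})$ be a power of $4$, and let $J$ be the least integer with $A^J>T$. For $1\le j<J$, let $E_j$ be the operator of averaging over the atoms $[iA^j,(i+1)A^j)\times D(0,2)$. Let $E_j$ be the identity for $j\le0$ and zero for $j\ge J$. For $-n\le p<J$, put
\[
U=A^{p+n},\qquad S_p=1_{\{A^p\le u<U\}}S.
\]
By \eqref{Schur}, $\|S_p\|^2=O(L\log L)$. The same bound holds for any operator whose kernel is bounded by $u^{-2}1_{\{|X-y|\le4\sqrt u,\ A^p\le u<U\}}$. We call it the crude bound. The estimates of Steps 1--4 hold with probability tending to one, simultaneously for all $p$.

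\emph{Step 1: rapidly varying functions.} We have
\begin{equation}\label{fast}
\|S_p(1-E_{p-1})\|\le L^{-7}.
\end{equation}
This is trivial for $p\le1$. For $p\ge2$, the oscillation of $X$ on an atom of $E_{p-1}$ is at most $LA^{(p-1)/2}+4\le2L^{-9}\sqrt u$. The smoothness of $\psi$ and the crude bound give \eqref{fast}.

\emph{Step 2: slowly varying functions.} We claim that
\begin{equation}\label{slow}
\|S_pE_{p+n+1}\|^2\le\frac{n\log A}{2\pi^2}+2.
\end{equation}
We may assume $AU\le T$. Let $K_p=\int_{A^p}^U\psi_u*\psi_u\,du$. For time intervals $I$ and $I'$, put $[I,I']=(v_I,K_p*v_{I'})$, where $v_I=\int_IR(\cdot-B_s)ds$. By Schur's test, it suffices to bound $[I,[0,T]]/|I|$ for each of the time intervals $I$ of length $AU$. Cut $I$ into $\lfloor L^{15}\rfloor$ equal pieces $I'$, so that $|I'|\ge UL^5$.

The variables $[I',I']/|I'|$ are independent. Since $|\hat R|\le1$ and $\hat K_p\ge0$, their mean is at most $2(K_p,G)$, which equals $n\log A/(2\pi^2)$ by \eqref{const}. On a regular path they are at most $\|K_p*v\|_\infty\le L^2$. Apply Hoeffding's inequality to their truncations at $L^2$. Except with probability $e^{-L^{11}}$, the average of the truncations is at most $n\log A/(2\pi^2)+1$.

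The interaction of $I'$ with all later times is the integral of $q=R*K_p*v_{I'}$ along the future path. We have $\|Gq\|_\infty\le CU\|Gv_{I'}\|_\infty$. On the event $\|Gv_{I'}\|_\infty\le CL^2$, which contains the regular paths, \eqref{Kh} shows that this interaction exceeds $UL^4$ with conditional probability at most $2e^{-cL^2}$. Time reversal gives the same bound for the interaction with earlier times. A union bound over polynomially many intervals proves \eqref{slow}.

\emph{Step 3: there are few heavy boxes.} Partition $[A^p,U)\times\R^4$ into boxes $[4^i,4^{i+1})\times Q$, where $Q$ is a dyadic cube of side $2^i$. Let $Q^*$ be the ball of radius $2^{i+2}$ concentric with $Q$. Call a box \emph{heavy} if $4^{-i}v(Q^*)>L^{4/5}$, and \emph{light} otherwise. Write $S_p=S_p^{\rm h}+S_p^{\rm l}$ accordingly. By \eqref{Schur},
\begin{equation}\label{light}
\|S_p^{\rm l}\|^2=o(L).
\end{equation}

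A \emph{region} is a ball of radius $10A\sqrt U$ centered at a point of $A\sqrt U\,\Z^4$. A box belongs to a region if $Q^*$ is contained in it. Each region has at most $L^C$ boxes. We claim that each region has fewer than $k=\lceil\sqrt L\rceil$ heavy boxes.

Given $k$ distinct boxes, put $q=\sum4^{-i}1_{Q^*}$. The balls of one size have bounded overlap, and the weights are geometric. Thus $q^2\le C\sum16^{-i}1_{Q^*}$, and $N(R*q)\le\sigma_0\|q\|\le C\sqrt k$. Also $\|q\|_\infty\|q\|_1\le L^C$. Apply Lemma A.1 to $ck^{-1/2}R*q$. The $k$ boxes are all heavy with probability at most
\[
L^C\exp(-c\sqrt k\,L^{4/5})\le L^C\exp(-cL^{21/20}).
\]
There are $e^{O(L)}$ ways to choose a region within reach of a regular path, together with $k$ of its boxes. This proves the claim.

On an atom of $E_{p+n+1}$, the range of $X$ has diameter at most $A\sqrt U$. All the boxes whose balls meet this range belong to one region. So the part of the atom that $X$ maps into heavy balls has measure at most $CkLU$, while the atom has measure $AU$. Together with the crude bound, this gives
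\begin{equation}\label{hs}
\|S_p^{\rm h}E_{p+n+1}\|\le L^{-7}.
\end{equation}

\emph{Step 4: the norm of the heavy part.} We claim that, with an absolute constant $C$,
\begin{equation}\label{heavy}
2\pi^2\|S_p^{\rm h}\|^2\le L-p\log A+C\e L.
\end{equation}
The kernel of $S_p^{\rm h}(S_p^{\rm h})^*$ is nonnegative and vanishes for $|y-y'|>2\sqrt U$. A randomly shifted grid of mesh $A\sqrt U$ separates two points at distance at most $2\sqrt U$ with probability $O(1/A)$. Averaging over the shift shows that, up to a factor $1+o(1)$, it suffices to bound $\|1_\Omega S\|^2$ for every union $\Omega$ of at most $k$ boxes of one region.

Divide each of the five sides of each box of $\Omega$ into $\lfloor L^{1/20}\rfloor$ equal parts. Let $P$ be the orthogonal projection onto the functions supported in $\Omega$ and constant on the resulting pieces. Its rank is $O(L^{3/4})$. By smoothness and the crude bound, $\|(1_\Omega-P)S\|^2=O(L^{9/10}\log L)$.

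Let $F$ be a unit vector in the range of $P$, and put $\varphi=\int\psi_u*F(u,\cdot)\,du$. Then
\[
\|S^*F\|^2=\int_0^TR*\varphi^2(B_s)\,ds.
\]
The function $\varphi$ is supported in the region. The Cauchy--Schwarz inequality in Fourier space gives $I(\varphi)\le1$. Similarly, $\|\varphi\|_\infty^2\le CA^{-p}$ and $\|\varphi\|^2\le CU$. By \eqref{Sob},
\[
N(2\pi^2R*\varphi^2)\le2\pi^2\sigma_0^2=3/4.
\]
Condition on the path hitting the $2$-neighborhood of the region by time $T$. By Lemma A.1, the conditional probability that $2\pi^2\|S^*F\|^2>x$ is at most $L^Ce^{-x}$.

The expected number of regions hit in this sense is at most $C(1+T/U)\le CTA^{-p}$. For each of them, there are $e^{o(L)}$ choices of $\Omega$ and of $F$ in an $\e$-net of the unit sphere. A union bound with $x=L-p\log A+\e L$ proves \eqref{heavy}.

\emph{Step 5: summation over scales.} Let $\|f\|=1$ and $f_j=(E_{j-1}-E_j)f$ for $1\le j\le J$. Put $f_j=0$ for other $j$. The $f_j$ are orthogonal and sum to $f$. Choose a residue $i$ modulo $n$ such that
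\[
\sum_{j\equiv i,\,i+1}\|f_j\|^2\le2/n\le2\e.
\]
For each $p\equiv i$, decompose
\[
f=(1-E_{p-1})f+\sum_{j=p}^{p+n+1}f_j+E_{p+n+1}f.
\]
Apply \eqref{fast}, \eqref{light} and \eqref{slow} to the light part, and \eqref{fast}, \eqref{heavy} and \eqref{hs} to the heavy part. For large $T$, we obtain
\[
2\pi^2\|S_pf\|^2\le(1+\e)\,n\log A\!\!\sum_{j>p+n+1}\!\!\|f_j\|^2+(L-p\log A+C\e L)\sum_{j=p}^{p+n+1}\|f_j\|^2+L^{-4}.
\]
Sum over $p\equiv i$ with $-n\le p<J$. The corresponding ranges of $u$ cover $[1/L,T]$. In the first sum, $\|f_j\|^2$ receives a total coefficient of at most $(1+\e)j\log A+o(L)$. In the second, it appears at most once, with coefficient at most $L-j\log A+C\e L+o(L)$. The exceptions are the indices $j\equiv i,i+1$, which may appear twice and add at most $C\e L$ in total. Therefore $2\pi^2\|Sf\|^2\le(1+C\e)L$, with $C$ independent of $\e$. Theorem \ref{spec} is proved.
\end{proof}

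This completes the proof of Theorem \ref{main}.

\section*{Appendix}

\textsc{Exponential moments.} Khasminskii's lemma states that, for $q\ge0$ and $0<t\le\infty$,
\begin{equation}\tag{A1}\label{Kh}
\sup_x\bE_x\int_0^tq(B_s)\,ds\le\frac12\quad\Longrightarrow\quad\sup_x\bE_x\exp\int_0^tq(B_s)\,ds\le2.
\end{equation}
In the rest of the Appendix, $d\ge3$. Let $G=\int_0^\infty p_t\,dt=c_d|x|^{2-d}$. The same letter denotes convolution with $G$. Let $g(x)=(1+|x|)^{2-d}$. The triangle inequality gives $g(x)g(y)\le g(x+y)$ and
\begin{equation}\tag{A2}\label{3G}
\int G(x-z)q(z)G(z-y)\,dz\le2^{d-1}\|Gq\|_\infty\,G(x-y).
\end{equation}
For bounded integrable $q\ge0$, put
\[
N(q)=\sup_\varphi\frac{(q,\varphi^2)}{I(\varphi)}=\|\sqrt q\,G\sqrt q\|_{L_2\to L_2}.
\]
The functional $N$ is monotone and subadditive, and $N(q)\le\|Gq\|_\infty$. In the proofs below, $(Gq)^n$ is the $n$-th power of the operator $f\mapsto G(qf)$.

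\medskip
\textbf{Lemma A.1.} \emph{If $N(q)\le1-\e$, then}
\[
\sup_x\bE_x\exp\int_0^\infty q(B_s)\,ds\le2+C(d)\,\e^{-1}\|q\|_\infty^{d/2-1}\|q\|_1.
\]

\begin{proof}
The expectation equals $\sum_{n\ge0}f_n(x)$, where $f_n=(Gq)^n1$. We have $(q,f_n)\le(1-\e)^n\|q\|_1$. Split $G$ at the radius $c\|q\|_\infty^{-1/2}$, with $c$ small. This gives
\[
\|f_{n+1}\|_\infty\le\tfrac12\|f_n\|_\infty+C\|q\|_\infty^{d/2-1}(q,f_n).
\]
It remains to sum over $n$.
\end{proof}

\textbf{Lemma A.2.} \emph{For $\e\in(0,1)$ there is $\eta=\eta(d,\e)>0$ with the following property. Let $V\ge0$ satisfy $\|GV\|_\infty\le\eta$. Let $0\le q\le M$ be supported in a union of $k$ balls of radius $2$, with $N(q)\le1-\e$. Let $\tau$ be the hitting time of $D(y,2)$. Then}
\[
\bE_xe^{\int_0^\infty(V+q)(B_s)ds}\le C,\qquad\bE_x\big[e^{\int_0^\tau(V+q)(B_s)ds};\tau<\infty\big]\le Cg(x-y),
\]
\emph{where $C$ depends only on $d,k,M,\e$.}

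\begin{proof}
By \eqref{3G}, for small $\eta$ the Green function $\sum_n(GV)^nG$ of $\frac12\Delta+V$ is at most $(1+\e)G$. Put $\bar q=(1+\e)q$, so that $N(\bar q)\le1-\e^2$. Expanding in powers of $q$ bounds the first expectation by $2\sum_n(G\bar q)^n1$, and Lemma A.1 applies.

After time $\tau$, the path spends a mean time bounded below in $D(y,3)$. So the second expectation is at most $C\sum_n(G\bar q)^nh$, where $h=G1_{D(y,3)}\le Cg(\cdot-y)$. Write $\bar q=q_1+\dots+q_k$, with $q_j\ge0$ supported in $D(x_j,2)$, and expand this series into words in the letters $1,\dots,k$. Let $F_m$ be the sum over words with at most $m$ distinct letters, so that $F_0=h$. Cut each nonempty word after the last occurrence of its first letter. The tail has at most $m-1$ distinct letters. Hence
\[
F_m\le h+\sum_j\Big(\sup_{D(x_j,2)}F_{m-1}\Big)\,G\Big(q_j\sum_{n\ge0}(G\bar q)^n1\Big)\le h+C\sum_jg(\cdot-x_j)\sup_{D(x_j,2)}F_{m-1}.
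\]
By induction, $F_k\le Cg(\cdot-y)$.
\end{proof}

\textsc{Regular paths.}

\medskip
\textbf{Lemma A.3.} \emph{Let $L=\log T$. For every $K$ there is $C$ such that, for large $T$, the following hold with probability at least $1-T^{-K}$:}
\begin{align*}
&\mu_T(D(x,r))\le Cr^2L&&\text{for all }x\text{ and all }r\ge1,\\
&|B_s-B_{s'}|\le L\sqrt t&&\text{for all }t\ge1\text{ and }s,s'\in[0,T]\text{ with }|s-s'|\le t.
\end{align*}
\emph{On this event, $v_T(D(x,r))\le CL\min(r^2,r^d)$ for all $r>0$. If $d=4$, then also $\|Gv_T\|_\infty\le CL^2$.}

\medskip
We call a path \emph{regular} if it has these properties. Here $v_T(D)$ means $\int_Dv_T$.

\begin{proof}
The second bound follows from Gaussian tails and a union bound over dyadic time intervals. It confines the path to a ball of radius $L\sqrt T$. By \eqref{Kh}, $\mu_\infty(D(x,r))$ exceeds $sr^2$ with probability at most $2e^{-cs}$. A union bound over dyadic radii up to $\sqrt T$ and nearby lattice centers gives the first bound, which is trivial for larger radii. The estimate for $v_T$ follows because $R$ is bounded and compactly supported. Summing it over dyadic annuli gives the estimate for $Gv_T$.
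\end{proof}

\end{document}
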